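# Superfluid ground states with arbitrary Chern number in one-dimensional Bose–Fermi mixtures

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that a Bose–Fermi mixture in $M$ parallel tubes of a static optical lattice has mean-field ground states with every Chern number from $0$ to $M$. Identical fermions tunnel between the tubes and attract each other through the Bose gas in each tube. For any strength and range of this interaction, we prove that the homogeneous BCS ground state is unique and that its Chern number equals the number of partially filled subbands. Hartree and Fock terms shift the phase boundaries by a bounded amount. Under an explicit condition that does not involve $M$, no spatially modulated BCS state has a lower energy density. We also prove that $M$ tubes cannot give a Chern number above $M$, and that the solution with Chern number $\pm2$ found earlier for a single driven chain is a saddle point of the energy.

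## 1. Introduction

A one-dimensional (1D) superfluid of identical fermions can bind Majorana modes at its ends [1]. With time-reversal symmetry it belongs to class BDI, where an integer invariant counts these modes [2, 3]. Values larger than one occur in chains with long range hopping and pairing [4, 5] and in ladders [6]. In these models the gap function is an input. When pairing comes from an interaction, the energy selects the signs of the gap at the different Fermi points, and their contributions to the invariant may cancel.

Nielsen, Wu and Bruun addressed this problem for fermions in a driven lattice immersed in a 1D Bose gas [7]. They found numerically a self-consistent solution with Chern number $|C|=2$, but a trivial solution at the same parameters was lower in energy by a few percent. A later self-consistent study of a chain with power law attraction found only $|C|=0$ and $1$ [8]. For spinful fermions with spin–orbit coupling, a numerical solution for two chains gave two Majorana modes per end [9]. Rigorous results for single-band pairing models determine the parity of the invariant [10]. We know of no demonstration that a boson-mediated interaction gives identical fermions in 1D a ground state with $|C|>1$.

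Here we prove, within mean-field theory, that it can give any Chern number. We distribute the mixture over $M$ tubes and show that the homogeneous ground state has a gap function of one sign in all of them. This leads to an exact formula for $C$ at arbitrary coupling, and to a phase diagram containing $C=0,1,\ldots,M$ without any driving. The same argument shows that the $|C|=2$ solution of [7] is not even metastable. We then give a condition under which the $C=M$ state also has the lowest energy density among all inhomogeneous BCS states. We close with the experimental requirements and the limits of the theory.

## 2. System

We consider spin-polarised fermions in $M$ parallel tubes, labelled $a=1,\ldots,M$, with a lattice of unit spacing along the tubes. Each tube contains its own 1D Bose gas, and these gases are identical. The fermions tunnel between the tubes while the bosons do not. The temperature is zero. After eliminating the bosons, the Hamiltonian is

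$$
H=\sum_{k}\sum_{a,b}(h_k)_{ab}\,c^\dagger_{ka}c_{kb}-\sum_a\sum_{j<l}U(l-j)\,n_{ja}n_{la}, \tag{1}
$$

where $n_{ja}$ is the occupation of site $j$ in tube $a$. The matrix $h_k$ includes the chemical potential $\mu$. We assume that it is real, symmetric and even in $k$, and that the hopping has finite range and connects all the tubes.

Our main example is the static lattice

$$
h_k=-2t\cos k-\mu+T,\qquad t>0, \tag{2}
$$

where $T$ is the transverse hopping matrix, with eigenvalues $\eta_1,\ldots,\eta_M$. The driven chain of [7] is the case $M=1$ with $h_k=-2t_1\cos k-2t_2\cos2k-\mu$.

## 3. Induced interaction

We use the static interaction derived in [7], which adapts [11] to 1D. For a Bose gas with coherence length $\xi_B$, it is

$$
U(r)=G\rho^{\,r},\qquad \rho=e^{-\sqrt2/\xi_B},\qquad r\geq1, \tag{3}
$$

with $G>0$. We set $U(0)=0$ and $\hat U(p)=2\sum_{r\ge1}U(r)\cos pr$. Identical fermions pair through the difference between the direct and exchange amplitudes. Summing the geometric series gives

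$$
\Lambda(k,q)=\hat U(k-q)-\hat U(k+q)=4\sum_{r\ge1}U(r)\sin kr\sin qr
=\frac{4G\rho(1-\rho^2)\sin k\sin q}{|1-\rho e^{i(k-q)}|^2\,|1-\rho e^{i(k+q)}|^2}. \tag{4}
$$

For $0<k,q<\pi$ we therefore have

$$
\lambda_-\sin k\sin q\le\Lambda(k,q)\le\lambda_+\sin k\sin q,\qquad \lambda_\pm=\frac{4G\rho(1-\rho^2)}{(1\mp\rho)^4}. \tag{5}
$$

The kernel is thus positive on half of the Brillouin zone, however long the range of the interaction. We write $\int_k=\int_0^\pi dk/2\pi$ from now on.

## 4. Superfluid pairing

A homogeneous state is described by the matrices $(\gamma_k)_{ab}=\langle c^\dagger_{kb}c_{ka}\rangle$ and $(\alpha_k)_{ab}=\langle c_{ka}c_{-kb}\rangle$, with $\alpha_{-k}=-\alpha_k^T$. Setting $\gamma_k'=\gamma_{-k}^T$, we collect them for $0<k<\pi$ in

$$
\Gamma_k=\begin{pmatrix}\gamma_k&-\alpha_k\\-\alpha_k^\dagger&1-\gamma_k'\end{pmatrix},\qquad 0\le\Gamma_k\le1. \tag{6}
$$

We allow complex gap functions and arbitrary relative phases between the tubes. The mean-field energy per unit length is

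$$
\mathcal E=\int_k{\rm Tr}\,h_k(\gamma_k+\gamma_k')-\sum_a\int_k\!\int_q\Lambda(k,q)\,\alpha^*_{k,aa}\alpha_{q,aa}
-s\sum_a\sum_{r\ge1}U(r)\left[n_a^2-|\gamma_a(r)|^2\right], \tag{7}
$$

where $\gamma_a(r)=\int_{-\pi}^\pi\frac{dk}{2\pi}e^{ikr}\gamma_{k,aa}$ and $n_a=\gamma_a(0)$. The choice $s=0$ is BCS theory as used in [7]. The choice $s=1$ keeps the Hartree and Fock terms as well. We treat both.

A minimiser exists, because the set (6) is weak-* compact and (7) is a uniformly convergent sum of products of Fourier coefficients. The first variation of (7) is $\int_k{\rm Tr}\,\mathcal H_k\delta\Gamma_k$, with

$$
\mathcal H_k=\begin{pmatrix}\tilde h_k&\Delta_k\\\Delta_k^\dagger&-\tilde h_{-k}^T\end{pmatrix},\qquad \tilde h_k=h_k+s\Sigma_k .
$$

The gap and the self-energy are diagonal matrices with entries

$$
\Delta_{k,a}=\int_q\Lambda(k,q)\,\alpha_{q,aa},\qquad
\Sigma_{k,a}=-\int_{-\pi}^{\pi}\frac{dq}{2\pi}\left[\hat U(0)-\hat U(k-q)\right]\gamma_{q,aa}. \tag{8}
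$$

A minimiser also minimises ${\rm Tr}\,\mathcal H_k\Gamma_k$ at fixed $\mathcal H_k$, so it commutes with $\mathcal H_k$. Statements about individual momenta are understood to hold for almost every $k$, and we often drop the index $k$.

We first replace an arbitrary state by a real one whose energy is no higher. The idea is a form of Lieb's spin reflection positivity [12], which was applied to mean-field theory in [13]. As in [10], the momenta $k$ and $-k$ take the place of the two spin states. With $f(x)=\sqrt{x(1-x)}$, define

$$
g=\tfrac14\left(\gamma+\gamma^T+\gamma'+\gamma'^T\right),\qquad A=f(g),\qquad
\Gamma^0=\begin{pmatrix}g&-A\\-A&1-g\end{pmatrix}. \tag{9}
$$

The matrix $\Gamma^0$ is a real projector. The diagonal blocks of $\Gamma^2\le\Gamma$ give

$$
\alpha\alpha^\dagger\le\gamma-\gamma^2,\qquad \alpha^\dagger\alpha\le\gamma'-\gamma'^2 . \tag{10}
$$

The square root is operator monotone and operator concave [14], so $f$ is operator concave on $[0,1]$. Using the polar decomposition of $\alpha$ and the Cauchy–Schwarz inequality in the first step, we get

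$$
|\alpha_{aa}|\le\tfrac12\left[(\alpha\alpha^\dagger)^{1/2}+(\alpha^\dagger\alpha)^{1/2}\right]_{aa}\le\tfrac12\left[f(\gamma)+f(\gamma')\right]_{aa}\le A_{aa}. \tag{11}
$$

Since $\Lambda>0$, passing from $\Gamma$ to $\Gamma^0$ cannot raise the pairing energy. It leaves the kinetic energy and the densities $n_a$ unchanged, and it replaces $\gamma_a(r)$ by its real part. Hence $\mathcal E(\Gamma^0)\le\mathcal E(\Gamma)$, and $\Gamma^0$ is a minimiser whenever $\Gamma$ is.

Consider now a minimiser of the form (9). Its $\tilde h_k$ is real and even, and $\Delta_k\ge0$ for $0<k<\pi$. With $S=1-2g$, the off-diagonal block of $[\mathcal H,\Gamma^0]=0$ reads

$$
\{\tilde h,A\}=\tfrac12\{\Delta,S\}. \tag{12}
$$

Call tube $a$ unpaired if $A_{k,aa}\equiv0$. By (5) and (8), every other tube has $\Delta_{k,a}>0$ throughout $0<k<\pi$. Thus $\ker\Delta$ is spanned by the unit vectors $e_a$ of the unpaired tubes, and these lie in $\ker A$ because $A\ge0$.

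Conversely, $\ker A$ is spanned by vectors $v$ with $Sv=\pm v$. The expectation value of (12) in such a vector gives $v^\dagger\Delta v=0$, so $\Delta v=0$. Applying (12) to $v$ then gives $A\tilde hv=0$. It follows that $\ker A=\ker\Delta$ and that $\tilde h$ leaves this space invariant. As the hopping connects the tubes, there are only two possibilities: either $A=0$, or both $A_k$ and $\Delta_k$ are positive definite.

Cooper's argument excludes $A=0$ when there is a Fermi point. Suppose that $A=0$ and that $\tilde h_k$ is singular at some $k_F\in(0,\pi)$. The commuting matrices $g_k$ and $\tilde h_k$ then have a common real eigenvector with energy $\zeta_k=O(|k-k_F|)$. Change its occupation from $0$ to $\theta_k^2$, or from $1$ to $1-\theta_k^2$, where $\theta_k=\epsilon/(|k-k_F|+\kappa)$, and form the state (9).

To order $\epsilon^2$, this costs the energy $2\int_k|\zeta_k|\theta_k^2=O(\epsilon^2\ln\kappa^{-1})$. By (5), the pairing gain is at least $(\lambda_-/M)(\int_k\theta_k\sin k)^2$, which is of order $\epsilon^2\ln^2\kappa^{-1}$. The gain is larger for small $\kappa$, so the state was not a minimiser.

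## 5. Uniqueness of the ground state

We next show that the replacement (9) has lost no minimisers. This matters, because a degenerate state with other relative phases could have a different topology.

Let $\Gamma^0$ be a minimiser of the form (9) with $A>0$, and define

$$
K=\sum_a\Delta_a\int_0^\infty d\tau\,v_av_a^T,\qquad v_a=e^{-\tau A}e_a. \tag{13}
$$

This matrix is positive definite and is the unique solution of $\{K,A\}=\Delta$. Since $S$ commutes with $A$, equation (12) gives $\tilde h=\frac12\{K,S\}$. In an eigenbasis of $g$, these two relations and $S^2+4A^2=1$ yield $K_{ii}^2=\tilde h_{ii}^2+\Delta_{ii}^2$, so $K$ is bounded.

Take any homogeneous state $\Gamma$, and put $\delta=\gamma-g$ and $\delta'=\gamma'-g$. Then

$$
{\rm Tr}\,\tilde h\delta={\rm Tr}\,K(\delta-g\delta-\delta g)={\rm Tr}\,K(\gamma-\gamma^2-A^2+\delta^2),
$$

and likewise for $\delta'$. The pairing energy of $\Gamma^0$ is $-\int_k{\rm Tr}\,\Delta A=-2\int_k{\rm Tr}\,KA^2$. Inserting these relations in (7) gives the exact identity

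$$
\begin{aligned}
\mathcal E(\Gamma)-\mathcal E(\Gamma^0)={}&\int_k{\rm Tr}\,K\left[\delta^2+\delta'^2+(\gamma-\gamma^2-\alpha\alpha^\dagger)+(\gamma'-\gamma'^2-\alpha^\dagger\alpha)\right]\\
&+F(\alpha)+s\sum_a\sum_{r\ge1}U(r)\left[|\delta\gamma_a(r)|^2-\delta n_a^2\right].
\end{aligned} \tag{14}
$$

Here $\delta\gamma_a(r)$ and $\delta n_a$ are the differences between the two states, and

$$
F(\alpha)=\int_k{\rm Tr}\,K(\alpha\alpha^\dagger+\alpha^\dagger\alpha)-\sum_a\int_k\!\int_q\Lambda(k,q)\,\alpha^*_{k,aa}\alpha_{q,aa}. \tag{15}
$$

Each term in the first line of (14) is non-negative by (10).

To see that $F\ge0$, let $z_a=\alpha_{aa}/A_{aa}$ and $X_a=\alpha-z_aA$. We have $\int_0^\infty d\tau\,\{A,v_av_a^T\}=e_ae_a^T$ and $\int_0^\infty d\tau\,|Av_a|^2=A_{aa}/2$. Expanding the squares therefore gives

$$
\int_0^\infty\! d\tau\left(|\alpha v_a|^2+|\alpha^\dagger v_a|^2\right)=\frac{|\alpha_{aa}|^2}{A_{aa}}+\int_0^\infty\! d\tau\left(|X_av_a|^2+|X_a^\dagger v_a|^2\right). \tag{16}
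$$

The gap equation (8) gives, for any function $\phi_k$,

$$
\int_k\frac{\Delta_{k,a}|\phi_k|^2}{A_{k,aa}}-\int_k\!\int_q\Lambda\,\phi_k^*\phi_q=\frac12\int_k\!\int_q\Lambda\,A_{k,aa}A_{q,aa}\left|\frac{\phi_k}{A_{k,aa}}-\frac{\phi_q}{A_{q,aa}}\right|^2. \tag{17}
$$

Equations (13), (16) and (17), with $\phi_k=\alpha_{k,aa}$, express $F$ as a sum of squares.

Suppose now that $\Gamma$ is also a minimiser. For $s=1$ we take $\Gamma^0$ to be the state (9) built from $\Gamma$ itself, so that $\delta n_a=0$. Every term in (14) is then non-negative and must vanish.

The first line gives $\gamma=\gamma'=g$ and equality in (10). The non-negative matrix $\Gamma-\Gamma^2$ thus has vanishing diagonal blocks, so $\Gamma^2=\Gamma$, which implies $g\alpha=\alpha g$. By (17), $Z={\rm diag}(z_a)$ is independent of $k$. The integrand on the right of (16) vanishes at $\tau=0$, which gives $\alpha=AZ=ZA$.

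Since $A$ is invertible, $Z$ also commutes with $g$. It commutes with the diagonal matrix $\Delta$, and hence with $K$ and $\tilde h$. Because the tubes are connected, $Z$ is a multiple of the identity, and $\alpha\alpha^\dagger=A^2$ makes it a phase.

The case $A=0$ is simpler. Then $g$ is a projector, which cannot be a nontrivial average of matrices between $0$ and $1$. So $\gamma=\gamma'=g$, and $\alpha=0$ by (10). By section 4, $g$ is the projector on the negative spectrum of an invertible $\tilde h_k$, and for $s=0$ this fixes it.

We have established the following for all $G$, $\xi_B$ and $h_k$.

*Up to a global phase, every minimiser of (7) has the real form (9). Either $\Delta_{k,a}>0$ for all tubes and all $0<k<\pi$, or the state is unpaired and $\tilde h_k$ is invertible for $0<k<\pi$. For $s=0$ the minimiser is unique up to the global phase.*

## 6. Symmetries and topology

The ground state thus preserves time-reversal symmetry. We have $\mathcal H_k=\tilde h_k\sigma_z+\Delta_k\sigma_x$, with $\tilde h_k$ even and $\Delta_k$ odd, which places it in class BDI. The quasiparticle energies are the singular values of $\tilde h_k-i\Delta_k$, and the invariant is [3]

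$$
C=\frac1{2\pi}\int_{-\pi}^{\pi}dk\,\partial_k\arg\det(\tilde h_k-i\Delta_k). \tag{18}
$$

For $M=1$ this winding number is the Chern number of [7], up to a sign convention, and we keep that name.

Sign-definite pairing is known to constrain topological invariants in other symmetry classes [15, 16]. Here it determines $C$ completely. In a paired ground state $\Delta_k>0$ for $0<k<\pi$, so all eigenvalues of $\tilde h_k-i\Delta_k$ lie in the open lower half-plane. The spectrum can therefore close only at $k=0$ or $\pi$, where $\Delta_k=0$, and it is gapped exactly when $\tilde h_0$ and $\tilde h_\pi$ are invertible.

Let $\nu_0$ and $\nu_\pi$ count the negative eigenvalues of these two matrices. We choose the arguments of all eigenvalues in $[-\pi,0]$. Their sum then changes continuously from $-\pi\nu_0$ to $-\pi\nu_\pi$ as $k$ goes from $0$ to $\pi$. The other half of the zone contributes equally, since $k\to-k$ conjugates the determinant. This gives

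$$
C=\nu_0-\nu_\pi={\rm Tr}\,\gamma_0-{\rm Tr}\,\gamma_\pi . \tag{19}
$$

The formula also holds for a gapped unpaired ground state, where both sides vanish. In particular, *$|C|\le M$ in the ground state, whatever the range of the hopping.*

For a single chain, solutions with $|C|\ge2$ are not local minima either. If a real $\Delta_k$ keeps its sign on $(0,\pi)$, the curve $\tilde h_k-i\Delta_k$ stays in a closed half-plane there, and $|C|\le1$. A solution with $|C|\geq2$ therefore has $\alpha_k=\alpha_k^+-\alpha_k^-$ on $(0,\pi)$, with nonzero positive and negative parts.

Consider the states $\alpha_k^+-e^{i\vartheta}\alpha_k^-$ at fixed $\gamma_k$. They all satisfy (6) and have the same filling, and (7) gives

$$
\mathcal E(\vartheta)=\mathcal E(0)-2(1-\cos\vartheta)\int_k\!\int_q\Lambda(k,q)\,\alpha_k^+\alpha_q^- . \tag{20}
$$

The integral is positive, so the energy falls monotonically between $\vartheta=0$ and $\pi$. *The $|C|=2$ solution of [7] is therefore a saddle point, with no barrier separating it from a state with a nodeless gap.* The unstable direction is imaginary, and an iteration restricted to real gap functions cannot detect it.

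## 7. Phase diagram

We now apply (19) to the static lattice (2). For $s=0$ it gives

$$
C=\#\{m:\ |\mu-\eta_m|<2t\}, \tag{21}
$$

with gap closings only at $\mu=\eta_m\pm2t$. The Chern number is the number of partially filled subbands, independently of $G$ and $\xi_B$. This counting is familiar when a uniform gap is imposed [6, 9]. Equation (21) shows that it holds for the global minimiser, even when the tubes are inequivalent and their gap functions differ.

For a row of tubes with nearest neighbour tunnelling $t_\perp>0$, the levels $\eta_m=-2t_\perp\cos[\pi m/(M+1)]$ are distinct. If $t_\perp\le t$, they span less than $4t$. Raising $\mu$ from below the lowest band then takes the ground state through $C=0,1,\ldots,M$, each on an interval of finite length. The bound $|C|\le M$ is attained for

$$
|\mu|<2t-2t_\perp\cos\frac{\pi}{M+1}. \tag{22}
$$

Two tubes, for instance, have a $C=2$ ground state whenever $|\mu|<2t-t_\perp$.

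For $s=1$, equation (8) gives $-W\le\Sigma_{k,a}\le0$, where $W=\hat U(0)=2G\rho/(1-\rho)$. No eigenvalue of $h_0$ or $h_\pi$ is raised, and none is lowered by more than $W$. Equation (21) therefore holds for every minimiser when $\mu$ lies outside the intervals $[\eta_m\pm2t-W,\ \eta_m\pm2t]$. In particular, $C=M$ for

$$
\max_m\eta_m-2t<\mu<\min_m\eta_m+2t-W. \tag{23}
$$

A large Chern number need not come with a smaller gap. In the rest of this section and in the next, we take $s=0$ and assume that $T$ is invariant under a transitive group of permutations of the tubes, as for a pair or a ring. We also assume $C=M$, so each subband has a Fermi momentum $k_m\in(0,\pi)$ given by $2t\cos k_m=\eta_m-\mu$. Let $\sigma=\min_m\sin k_m$.

By uniqueness, all tubes have the same gap $\Delta_k$. Consequently $K=(h^2+\Delta^2)^{1/2}$, $h=KS$ and $A_{aa}=w\Delta$, where

$$
w_k=\left[(2K_k)^{-1}\right]_{aa}=\frac1M\sum_m\frac1{2E_{m,k}},\qquad E_{m,k}^2=4t^2(\cos k-\cos k_m)^2+\Delta_k^2. \tag{24}
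$$

Equation (17) now implies $\int_k\int_q\Lambda\,\phi_k^*\phi_q\le\int_k|\phi_k|^2/w_k$. Choosing $\phi_k=w_k\sin k$ and keeping only $r=1$ in (4), we find

$$
4U(1)\int_kw_k\sin^2k\le1. \tag{25}
$$

Let $D=\max_k\Delta_k$. For $|k-k_m|\le\sigma/2$ we have $\sin k\ge\sigma/2$ and $E_{m,k}\le2t|k-k_m|+D$. Keeping only these intervals in (25) gives $\ln(1+t\sigma/D)\le4\pi t/[\sigma^2U(1)]$.

Next, (5) and (8) imply $\Delta_k\ge(\lambda_-/\lambda_+)D\sin k$, which bounds $E_{m,k}$ where $\sin k\ge\sigma/2$. Elsewhere $E_{m,k}\ge t(\sin^2k_m-\sin^2k)\ge3t\sigma^2/4$. The quasiparticle gap thus obeys

$$
E_{\min}\ge\frac{t\sigma^2}{4}\min\left\{3,\ \frac{2\lambda_-/\lambda_+}{e^{4\pi t/[\sigma^2U(1)]}-1}\right\}. \tag{26}
$$

This bound is crude, but it does not depend on $M$.

## 8. Modulated states

With several Fermi points, pairing at finite momentum could compete with the homogeneous state. We therefore drop translation invariance and consider open tubes of $L$ sites, with the BCS energy

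$$
\mathcal E_L={\rm Tr}\,h\gamma-\frac12\sum_a\sum_{j,l}U(|j-l|)\,|\alpha_{ja,la}|^2. \tag{27}
$$

Every state satisfies $\alpha^T=-\alpha$ and $\alpha\alpha^\dagger\le\gamma-\gamma^2$. We reduce the minimisation to a one-body inequality, following the strategy of [17, 18]. For odd-parity pairing the one-body operator need not be positive, and we use the Pauli principle to control its even sector.

Extend $\gamma$ and $\alpha$ by zero to the infinite lattice, and let $\Pi$ project on the $L$ sites of all tubes. We regard the homogeneous $K$ and $g$ of section 7, extended evenly in $k$, as commuting convolution operators. From $h=K(1-2g)$ we obtain

$$
{\rm Tr}\,h\gamma={\rm Tr}\,K(\gamma-\gamma^2)+{\rm Tr}\,K(\gamma-g\Pi)(\gamma-\Pi g)-{\rm Tr}\,\Pi gKg .
$$

The last term is $L\mathcal E_0$, where

$$
\mathcal E_0=2\int_k{\rm Tr}\,K(Sg-A^2)=-2\int_k{\rm Tr}\,Kg^2
$$

is the homogeneous minimum of (7). Let $\alpha_y$ be the column of $\alpha$ at the site $y=(l,b)$, and let $\|\cdot\|_2$ be the Hilbert–Schmidt norm. It follows that

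$$
\mathcal E_L-L\mathcal E_0\ge E_{\min}\|\gamma-\Pi g\Pi\|_2^2+\frac12\sum_yQ_y(\alpha_y), \tag{28}
$$

$$
Q_y(\psi)=2\langle\psi|K|\psi\rangle-\sum_rU(|r|)\,|\psi(l+r,b)|^2 .
$$

It remains to show that $Q_y(\psi)\ge0$ when $\psi(y)=0$, a condition that $\alpha_y$ meets by antisymmetry. Put $\phi(r)=\psi(l+r,b)$. The Cauchy–Schwarz inequality at each $k$ gives

$$
2\langle\psi|K|\psi\rangle\ge\int_{-\pi}^\pi\frac{dk}{2\pi}\frac{|\phi_k|^2}{w_k}.
$$

In the resulting lower bound on $Q_y$, the odd and even parts of $\phi$ decouple. The odd part contributes twice the left side of (17), which is non-negative.

For the even part, $\phi(0)=0$ allows us to write $\phi(r)=2\int_k(\cos kr-\cos k_*r)\phi_k$ for any $k_*$. A second use of the Cauchy–Schwarz inequality shows that this part contributes at least $2(1-B)\int_k|\phi_k|^2/w_k$, where

$$
B=4\sum_{r\ge1}U(r)\int_kw_k(\cos kr-\cos k_*r)^2. \tag{29}
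$$

We choose $k_*$ as the centre of the smallest interval containing all the $k_m$, and denote its half-width by $\delta k$. We insert (24) in (29) and, in the $m$th term, split

$$
\cos kr-\cos k_*r=(\cos kr-\cos k_mr)+(\cos k_mr-\cos k_*r).
$$

The triangle inequality gives $\sqrt B\le\sqrt{B_1}+\sqrt{B_2}$, where $B_1$ and $B_2$ are (29) with only the first or the second bracket retained. We estimate them using the moments $u_p=\sum_{r\ge1}r^pU(r)$.

For $B_1$, let $d_r(x)=\sin(rx/2)/\sin(x/2)$, which satisfies $\int_{-\pi}^\pi d_r(x)^2dx=2\pi r$. Then

$$
\int_0^\pi dk\left|\frac{\cos kr-\cos k_mr}{\cos k-\cos k_m}\right|=\int_0^\pi dk\,|d_r(k+k_m)\,d_r(k-k_m)|\le\pi r .
$$

Together with $2E_{m,k}\ge4t|\cos k-\cos k_m|$ and $|\cos kr-\cos k_mr|\le2$, this gives $B_1\le u_1/t$.

For $B_2$, the bound $|\cos k_mr-\cos k_*r|\le r\,\delta k$ gives $B_2\le4u_2\,\delta k^2\int_kw_k$. Dividing $\sigma^2\le\sin^2k+2|\cos k-\cos k_m|$ by $2E_{m,k}$, averaging over $m$ and using (25), we get

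$$
\sigma^2\int_kw_k\le\frac1{4U(1)}+\frac1{4t}.
$$

We conclude that $B\le1$ provided

$$
\sqrt{\frac{u_1}{t}}+\frac{\delta k}{\sigma}\sqrt{\frac{u_2}{U(1)}+\frac{u_2}{t}}\le1,\qquad u_1=\frac{G\rho}{(1-\rho)^2},\quad u_2=\frac{G\rho(1+\rho)}{(1-\rho)^3}. \tag{30}
$$

*When (30) holds, every state on tubes of any length satisfies*

$$
\mathcal E_L\ge L\mathcal E_0+E_{\min}\|\gamma-\Pi g\Pi\|_2^2 . \tag{31}
$$

Restricting the homogeneous state to the $L$ sites gives the energy $L\mathcal E_0+O(1)$. Hence no state, however modulated, has a lower energy density than the $C=M$ state. Moreover, the density matrix $\gamma$ of any minimiser differs from the homogeneous one by a total amount that stays bounded as $L\to\infty$.

For any $\xi_B$ and $|\mu|<2t$, condition (30) holds when $G$ and $t_\perp$ are small enough. As an example, take a ring at $\mu=0$ with $\rho=1/4$, so that $\xi_B$ is about one lattice spacing. For $G\le t$ and $t_\perp\le t/6$, we have $\delta k\le\arcsin(1/6)$ and $\sigma\ge\sqrt{35}/6$, so $\delta k/\sigma<0.17$. The left side of (30) is then below $2/3+0.17\sqrt{100/27}<1$ for every $M$.

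Some restriction on the coupling is necessary. For one chain at $t=\mu=0$ with only $U(1)$ retained, the homogeneous state has the energy $-U(1)/\pi^2$ per site. Pairs localised on every second bond have the lower energy $-U(1)/8$.

## 9. Discussion

The scheme requires a static lattice in which the fermions tunnel between tubes and the bosons do not. This can be arranged with heavy bosons or with species-selective potentials [19]. It needs neither a long coherence length nor next-nearest neighbour hopping, so the heating caused by driving is absent. By (19), the ground state Chern number is the difference between the fermion occupations at the centre and at the edge of the Brillouin zone, summed over tubes. It is therefore accessible to band mapping.

Sections 4–6 use only that $U$ is positive and decays exponentially, together with the lower bound in (5). These properties survive positive superpositions of interactions of the form (3). They hold in particular for the Yukawa interaction $e^{-\kappa r}/r=\int_\kappa^\infty e^{-xr}dx$. A single chain in a three-dimensional condensate therefore also has $|C|\le1$ in its ground state, in line with the numerical observations of [7].

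Our results have three limitations. First, they are exact statements about mean-field theory with a static interaction inside each tube. They do not include retardation, interactions between tubes, or the phase fluctuations that destroy true long range order in 1D. Second, we have treated Hartree–Fock terms and spatial modulation separately, and not together. Third, $C$ is a bulk invariant. It gives $|C|$ Majorana modes at an end that respects time-reversal symmetry, but the relative phases of coupled chains can twist near an end [20]. Interactions among the end modes also reduce the classification from $\mathbb Z$ to $\mathbb Z_8$ [21].

## 10. Conclusions

We have shown that identical fermions in $M$ coupled tubes, each containing a Bose gas, have homogeneous mean-field ground states with every Chern number up to $M$ and none beyond it. The positivity of the induced pairing kernel gives the gap the same sign in all tubes. This fixes the BCS phase diagram exactly at all couplings, and it makes higher Chern numbers unstable in a single chain. Under condition (30), the phase with $C=M$ has the lowest energy density among all BCS states, with a gap bounded below independently of $M$.
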